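\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Clique transversals in cocomparability graphs:\\ new bounds for the fibre problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The following problem goes back to Aigner and Andreae in 1986 and to Lonc and Rival in 1987:
what is the least $\lambda$ such that every $n$-element poset has a fibre,
i.e., a set meeting all non-trivial maximal antichains, of size at most $\lambda n$?
Equivalently, how large can a minimum clique transversal of a cocomparability graph be?
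The known bounds $8/15\le\lambda\le 2/3$ date from 1992 and 1991.
We improve both of them and prove that $53/98\le\lambda\le 3/5$.
The lower bound holds even when all maximal cliques are required to be arbitrarily large.
\end{abstract}

\section{Introduction}

We study a problem on clique transversals that originates in the work of Aigner and Andreae~\cite{bib-aigner+}
and of Lonc and Rival~\cite{bib-lonc87+}.
All graphs and posets in this paper are finite.
A {\em clique} is a set of pairwise adjacent vertices, and it is {\em non-trivial} if it has at least two vertices.
A set of vertices is a {\em clique transversal} if it intersects each non-trivial inclusion-wise maximal clique.
The {\em cocomparability graph} of a poset has the elements of the poset as its vertices,
and two distinct vertices are adjacent exactly when they are incomparable.
Its cliques are the antichains of the poset, and its clique transversals are known as the {\em fibres} of the poset.

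Half of the vertices suffice for a clique transversal in chordal graphs and in comparability graphs~\cite{bib-aigner+}.
For chordal graphs, the bound improves when each edge lies in a larger clique.
It becomes $n/3$ for cliques of size three~\cite{bib-tuza90}.
For cliques of size four, Cooper, Grzesik and Kr\'al'~\cite{bib-cooper18+}
showed that the optimal bound is $\lfloor 2(n-1)/7\rfloor$ for $n\ge 5$,
which completed the solution of a problem from~\cite{bib-erdos92+,bib-tuza90}.

Cocomparability graphs have turned out to be harder.
Aigner and Andreae asked whether the bound $n/2$ holds for them as well, and
Lonc and Rival conjectured that every poset has a fibre whose complement is also a fibre.
Both statements are refuted by a $17$-element poset with no fibre of size eight,
which appears in the paper of Duffus, Sands, Sauer and Woodrow~\cite{bib-duffus91+a}.
What remains is the following problem, see~\cite{bib-duffus91+b}.
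\begin{question}
\label{quest}
What is the least constant $\lambda$ such that every $n$-vertex cocomparability graph
has a clique transversal of size at most $\lambda n$?
\end{question}
\noindent Duffus, Kierstead and Trotter~\cite{bib-duffus91+b} proved that $\lambda\le 2/3$.
They showed that every poset can be colored with three colors so that no non-trivial maximal antichain is monochromatic.
Maltby~\cite{bib-maltby92} proved that $\lambda\ge 8/15$ by stacking copies of the $17$-element example.
As far as we know, neither bound has been improved since.

The $17$-element example also shows that two colors are not enough,
so the upper bound cannot be lowered by saving a color.
We show that half a color can be saved.
\begin{theorem}
\label{thm-upper}
Every cocomparability graph has five clique transversals such that each vertex belongs to exactly three of them.
In particular, every $n$-vertex cocomparability graph has a clique transversal of size at most $\lfloor 3n/5\rfloor$.
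\end{theorem}
\noindent The five sets can be found in polynomial time, and
the bound $3/5$ clearly holds for arbitrary non-negative vertex weights.

Our second result improves the lower bound.
The earlier examples rely on maximal antichains with two elements.
In view of the results on chordal graphs, one might expect that the bound $n/2$ is restored
once every edge is required to lie in a large clique. This is not the case.
\begin{theorem}
\label{thm-lower}
For every integer $k\ge 3$ and every $\eps>0$, there exists a cocomparability graph $G$ such that
all maximal cliques of $G$ have at least $k$ vertices and
all clique transversals of $G$ have at least $(53/98-\eps)|G|$ vertices.
\end{theorem}
\noindent The two theorems reduce the range for $\lambda$ from $[0.533,\,0.667]$ to $[0.540,\,0.600]$.
They do not determine $\lambda$, and Question~\ref{quest} remains open.

The proof of Theorem~\ref{thm-upper} uses a dominating shortest path.
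Such paths are a standard tool for cocomparability graphs and, more generally,
for graphs with no asteroidal triple~\cite{bib-corneil97+,bib-kloks99+}.
The proof of Theorem~\ref{thm-lower} has two parts.
We first show that certain subsets of a poset, which are not antichains,
can be turned into maximal antichains of a larger poset.
This step was inspired by the cobipartite gadgets of Charbit, Penev, Thomass\'e and Trotignon~\cite{bib-charbit16+},
and it uses the method of Erd\H os and Hajnal~\cite{bib-erdos66+} for constructing hypergraphs of large girth.
We then apply it to an explicit poset built from the Fano plane.

\section{Levels of cocomparability graphs}

Throughout this section, $G$ is the cocomparability graph of a poset $(V,<)$, and $G$ is connected.
We write $N(v)$ for the set of neighbors of a vertex $v$; in particular, $v\notin N(v)$.
We start with a folklore observation.

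\begin{lemma}
\label{lm-side}
Let $H$ be a connected subgraph of $G$ and let $v$ be a vertex outside $H$ with no neighbor in $H$.
Then $v$ is smaller than all vertices of $H$ or larger than all vertices of $H$.
\end{lemma}

\begin{proof}
Each vertex of $H$ is comparable with $v$.
If both directions occurred, then $H$ would have an edge $ww'$ with $w<v<w'$.
This is impossible since $w$ and $w'$ are incomparable.
\end{proof}

Fix a minimal element $s$ of the poset.
The {\em level} $L_i$ is the set of vertices at distance $i$ from $s$ in $G$, and
$d$ is the largest index with $L_d\ne\emptyset$.
We set $L_{-1}=L_{d+1}=\emptyset$.
Every edge of $G$ lies inside a level or joins two consecutive levels.

\begin{lemma}
\label{lm-monotone}
If $v\in L_i$, $w\in L_j$ and $v<w$, then $i\le j$.
\end{lemma}

\begin{proof}
Suppose that $i>j$ and consider a shortest path from $s$ to $w$.
The vertex $v$ is not on this path and it is not adjacent to $w$.
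The other vertices of the path lie in levels with index at most $i-2$, so they are not adjacent to $v$ either.
Lemma~\ref{lm-side} gives $v<s$, which contradicts the choice of $s$.
\end{proof}

We now choose a path that runs along the tops of the levels.

\begin{proposition}
\label{prop-path}
The graph $G$ contains a path $p_0p_1\cdots p_d$ with $p_i\in L_i$ such that
\begin{itemize}
\item[(a)] every $v\in L_i\setminus N(p_i)$ satisfies $v\le p_i$,
\item[(b)] every $v\in L_{i+1}\setminus N(p_i)$ satisfies $v>p_i$, and
\item[(c)] every $v\in L_i$ with $i\ge 1$ is adjacent to $p_{i-1}$ or to $p_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p_d$ be a maximal element of $L_d$.
If $p_{i+1}$ has been chosen, take a neighbor $w$ of $p_{i+1}$ in $L_i$ and
let $p_i$ be a maximal element of $L_i$ with $p_i\ge w$.
We cannot have $p_i<p_{i+1}$, since this would imply $w<p_{i+1}$, and
we cannot have $p_i>p_{i+1}$ by Lemma~\ref{lm-monotone}.
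Hence $p_i$ and $p_{i+1}$ are adjacent.

Property (a) holds because $p_i$ is maximal in $L_i$, and property (b) follows from Lemma~\ref{lm-monotone}.
If a vertex $v$ violated (c), then (a) and (b) would give $p_{i-1}<v\le p_i$, although $p_{i-1}$ and $p_i$ are adjacent.
\end{proof}

\section{Clique transversals in cocomparability graphs}

Call a set of vertices {\em free} if it contains no non-trivial maximal clique,
i.e., if its complement is a clique transversal.
We will cut the graph into blocks, each contained in the neighborhood of a vertex of the path from Proposition~\ref{prop-path}.
The union of every third block is free.
Consecutive blocks may overlap, and once the overlaps are removed, the union of every second block is free.
A vertex that is discarded in the second construction is counted twice in the first one.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
We have to find five free sets that cover each vertex exactly twice.
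Each component of a cocomparability graph is a cocomparability graph and each clique lies in a single component.
So we may assume that $G$ is connected, and we use the notation of the previous section.

Set $B_{-1}=\{p_0\}$, $B_{-2}=B_{d+1}=\emptyset$, and
$$B_i=N(p_i)\cap(L_i\cup L_{i+1})\qquad\mbox{for }0\le i\le d.$$
Further, set
$$A_i=B_i\setminus(B_{i-1}\cup B_{i+1})\qquad\mbox{for }-1\le i\le d.$$
The five sets are the two unions of the sets $A_i$ over a residue class of $i$ modulo two and
the three unions of the sets $B_i$ over a residue class of $i$ modulo three.

We first count how often a vertex is covered.
The vertex $p_0$ lies in $B_{-1}$ and in no other set $B_i$.
A vertex of $L_i$ with $i\ge 1$ can only lie in $B_{i-1}$ and $B_i$, and
it lies in at least one of them by Proposition~\ref{prop-path}(c).
Thus each vertex lies either in a single set $B_i$, and then also in $A_i$,
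or in two consecutive sets $B_i$, and then in none of the sets $A_j$.
In both cases, it belongs to exactly two of the five unions.

Since $B_i\subseteq L_i\cup L_{i+1}$, there is no edge between $B_i$ and $B_j$ when $j\ge i+3$.
We claim that there is no edge between $A_i$ and $A_{i+2}$ either.
Such an edge would join a vertex $v\in A_i\cap L_{i+1}$ to a vertex $w\in A_{i+2}\cap L_{i+2}$.
Neither $v$ nor $w$ belongs to $B_{i+1}$, so neither of them is adjacent to $p_{i+1}$.
Parts (a) and (b) of Proposition~\ref{prop-path} give $v\le p_{i+1}<w$.
Hence $v$ and $w$ are comparable, which proves the claim.

Consequently, a non-trivial clique contained in one of the five unions is contained in a single set $B_i$.
We have $i\ge 0$ because $|B_{-1}|=1$.
The clique can therefore be extended by $p_i$, and so all five unions are free.
The sizes of their complements sum to $3|G|$, which gives the second part of the theorem.
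\end{proof}

The three unions of the sets $B_i$ cover all vertices,
so the proof also yields the $3$-coloring theorem of Duffus, Kierstead and Trotter~\cite{bib-duffus91+b}.

\section{Lower bound}

In this section, two elements $q$ and $q'$ of a poset are called {\em comparable} only if $q<q'$ or $q'<q$.
In particular, no element is comparable with itself.
A {\em barrier} of a poset $Q$ is a non-empty set $M\subseteq Q$ such that
\begin{itemize}
\item every element of $Q$, including every element of $M$, is comparable with some element of $M$, and
\item there are no $q\in Q$ and $q',q''\in M$ with $q'<q<q''$.
\end{itemize}
We first show that barriers can play the role of maximal antichains, and
we then construct a poset in which every set with no barrier is small.

\subsection{Turning barriers into maximal antichains}

A {\em cycle} of length $\ell\ge 2$ in a hypergraph consists of distinct edges $E_1,\ldots,E_\ell$ and
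distinct vertices $v_1,\ldots,v_\ell$ such that $v_i\in E_i\cap E_{i+1}$, with indices taken modulo $\ell$.
The next lemma is a partite version of the argument from~\cite{bib-erdos66+}.

\begin{lemma}
\label{lm-girth}
Let $\mathcal M$ be a family of non-empty subsets of a finite set $Q$, let $k\ge 3$, and let $0<\eps<1$.
Let $V_q$, $q\in Q$, be disjoint sets of size $N$.
If $N$ is sufficiently large, then there exists a hypergraph $\mathcal H$ on the union of these sets such that
\begin{itemize}
\item[(a)] each edge has a {\em type} $M\in\mathcal M$,
which means that it has exactly $k$ vertices in each $V_q$ with $q\in M$ and no other vertices,
\item[(b)] $\mathcal H$ has no cycle of length at most $k$, and
\item[(c)] if $M\in\mathcal M$ and a set $S$ satisfies $|S\cap V_q|\ge\eps N$ for all $q\in M$, then $S$ contains an edge.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta=(\eps/2)^{k|Q|}$ and $t=\lceil 8|Q|/\delta\rceil$.
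For each $M\in\mathcal M$, sample $tN$ sets of type $M$ independently and uniformly at random.
We regard different samples as different edges, so a repeated set forms a cycle of length two.

Fix $M$ and $S$ as in (c).
If $N\ge 2k/\eps$, then a sample of type $M$ is contained in $S$ with probability at least $\delta$.
By the Chernoff bound, the probability that $S$ contains fewer than $\delta tN/2$ samples
is at most $e^{-\delta tN/8}\le e^{-|Q|N}$.
There are at most $|\mathcal M|\,2^{|Q|N}$ choices of $M$ and $S$.
Hence, with probability tending to one, every such $S$ contains at least $\delta tN/2$ samples.

A sample contains two given vertices with probability at most $(k/N)^2$.
So the expected number of cycles of length at most $k$ is at most
$$\sum_{\ell=2}^{k}\bigl(|\mathcal M|\,tN\bigr)^{\ell}\bigl(|Q|N\bigr)^{\ell}\Bigl(\frac kN\Bigr)^{2\ell},$$
which is a number $K$ that does not depend on $N$.
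With probability at least $1/2$, there are at most $2K$ such cycles.
For large $N$, we can thus fix an outcome with both properties and with $\delta tN/2>2K$.
Deleting one edge from each cycle of length at most $k$ gives $\mathcal H$.
\end{proof}

\begin{proposition}
\label{prop-blowup}
Let $Q$ be a non-empty poset in which every set containing no barrier has at most $\gamma|Q|$ elements.
For every $k\ge 3$ and $0<\eps<1$, there exists a poset $P$ such that
all maximal antichains of $P$ have at least $k$ elements and
every set containing no maximal antichain of $P$ has at most $(\gamma+\eps)|P|$ elements.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lm-girth} to the family of all barriers of $Q$, with $N\ge k$.
The elements of $P$ are the vertices of $\mathcal H$.
For $v\in V_q$, we write $\bar v=q$.
We set $v<w$ if $\bar v<\bar w$ in $Q$ and no edge of $\mathcal H$ contains both $v$ and $w$.
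To see that this relation is transitive, suppose that $u<v<w$.
Then $\bar u<\bar v<\bar w$, so no barrier contains both $\bar u$ and $\bar w$.
Hence no edge contains both $u$ and $w$, and $u<w$.

We next show that every edge $E$ of $\mathcal H$ is a maximal antichain of $P$.
It is an antichain by definition.
Let $M$ be its type and let $v\notin E$.
Choose $q\in M$ comparable with $\bar v$, and choose distinct vertices $w,w'\in E\cap V_q$.
If $v$ were comparable with neither $w$ nor $w'$,
there would be edges $E'\supseteq\{v,w\}$ and $E''\supseteq\{v,w'\}$, both different from $E$.
Together with $E$, they would form a cycle of length two if $E'=E''$ and a cycle of length three otherwise.
So $E$ is maximal.

Let $S$ be a set containing no maximal antichain of $P$.
By Lemma~\ref{lm-girth}(c), the set of all $q$ with $|S\cap V_q|\ge\eps N$ contains no barrier.
It follows that $|S|\le\gamma|Q|N+\eps|Q|N=(\gamma+\eps)|P|$.

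Finally, suppose that $W$ is a maximal antichain of $P$ with $|W|<k$.
Consider the bipartite incidence graph between $W$ and those edges of $\mathcal H$ that contain at least two elements of $W$.
This graph is a forest by Lemma~\ref{lm-girth}(b), so it has a vertex of degree at most one.
Such a vertex must be an element $w$ of $W$.
If $w$ has degree zero, let $Y=V_{\bar w}$.
Otherwise, let $E$ be the unique neighbor of $w$ in the forest and let $Y=E\cap V_{\bar w}$.
If $v\in W$ and $\bar v$ is comparable with $\bar w$, then $v$ and $w$ lie in a common edge, which must be $E$.
Therefore no element of $Y$ is comparable with an element of $W$.
The maximality of $W$ gives $Y\subseteq W$, which is impossible since $|Y|\ge k$.
\end{proof}

\subsection{A poset built from the Fano plane}

Let $F$ be the set of the seven non-zero vectors of $\mathbb F_2^3$.
For $v\in F$, let $I_v$ be the set of all $u\in F$ with $\langle u,v\rangle=1$,
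where $\langle\cdot,\cdot\rangle$ is the standard bilinear form.
The sets $I_v$ are the complements of the lines of the Fano plane.
Each of them has four elements, any two of them share at least two elements, and
the complements of any two of them intersect.

Let $C=F\times F$, so that $|C|=49$.
For $c=(u,v)$ and $c'=(u',v')$, write $c\to c'$ if $\langle v,u'\rangle=1$.
Then
$$U(c):=\{c' : c\to c'\}=I_v\times F\qquad\mbox{and}\qquad D(c):=\{c' : c'\to c\}=F\times I_u.$$
We refer to these sets as {\em $U$-sets} and {\em $D$-sets}, respectively.
If $U$ and $U'$ are $U$-sets and $D$ and $D'$ are $D$-sets, then
\begin{equation}
|U\cap D|=16,\qquad |U\setminus D|=|D\setminus U|=12,\qquad |U\cap U'|\ge 14,\qquad |D\cap D'|\ge 14.
\label{eq-sizes}
\end{equation}

For $m\ge 5$, the poset $Q_m$ consists of $m$ antichains $T_1,\ldots,T_m$, which we call {\em layers}.
The layer $T_j$ has $98$ elements, namely $x_j(c)$ and $z_j(c)$ for $c\in C$.
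If $j\ge i+2$, then each element of $T_i$ is smaller than each element of $T_j$.
The relations between consecutive layers are the following:
\begin{itemize}
\item $x_j(c)<x_{j+1}(c')$ if and only if $c\to c'$,
\item $z_j(c)<z_{j+1}(c')$ if and only if $c\to c'$,
\item $x_j(c)<z_{j+1}(c')$ if and only if $c'\not\to c$, and
\item $z_j(c)<x_{j+1}(c')$ for all $c$ and $c'$.
\end{itemize}
The relation is transitive, because the ends of a chain with three elements lie at least two layers apart.
We will use two kinds of barriers of $Q_m$.

\begin{lemma}
\label{lm-barriers}
Let $S$ be a subset of $Q_m$ containing no barrier.
\begin{itemize}
\item[(a)] If $2\le j\le m-1$ and $c\in C$, then $x_{j-1}(c)\notin S$ or $z_{j+1}(c)\notin S$.
\item[(b)] If $1\le j\le m-1$, then some element of $T_j\cup T_{j+1}$ is comparable with no element of $S\cap(T_j\cup T_{j+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
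For (a), we show that $x=x_{j-1}(c)$ and $z=z_{j+1}(c)$ form a barrier.
All elements of $T_1,\ldots,T_{j-1}$ are smaller than $z$, and
all elements of $T_{j+1},\ldots,T_m$ are larger than $x$.
The element $x_j(c')$ is larger than $x$ exactly when $c\to c'$, and it is smaller than $z$ exactly when $c\not\to c'$.
The element $z_j(c')$ is larger than $x$ exactly when $c'\not\to c$, and it is smaller than $z$ exactly when $c'\to c$.
So each element of $T_j$ is comparable with exactly one of $x$ and $z$.
In particular, nothing lies between $x$ and $z$, and $\{x,z\}$ is a barrier.

Suppose that (b) fails and let $M=S\cap(T_j\cup T_{j+1})$.
Then $M$ meets both layers.
Each element of a layer below $T_j$ is smaller than the elements of $M\cap T_{j+1}$, and
each element of a layer above $T_{j+1}$ is larger than the elements of $M\cap T_j$.
Since nothing lies between elements of two consecutive layers, $M$ is a barrier, a contradiction.
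\end{proof}

Part (a) shows that $S$ misses about half of the elements of $Q_m$.
We now use part (b) to show that $S$ often misses both elements of a pair.

\begin{proposition}
\label{prop-fano}
Every subset of $Q_m$ containing no barrier has at most $45m+232$ elements.
\end{proposition}

\begin{proof}
Let $S$ be such a subset, and set
$$X_j=\{c\in C : x_j(c)\notin S\}\qquad\mbox{and}\qquad Z_j=\{c\in C : z_j(c)\notin S\}.$$
For $3\le j\le m-2$, let $e_j=|X_{j-1}\cap Z_{j+1}|$.
Lemma~\ref{lm-barriers}(a) states that $X_{j-1}\cup Z_{j+1}=C$. Therefore
\begin{equation}
|Q_m\setminus S|\ \ge\ \sum_{j=3}^{m-2}\bigl(|X_{j-1}|+|Z_{j+1}|\bigr)\ =\ \sum_{j=3}^{m-2}(49+e_j).
\label{eq-count}
\end{equation}

For $1\le j\le m-1$, fix an element $y_j$ as in Lemma~\ref{lm-barriers}(b).
Set $\sigma_j=\up$ if $y_j\in T_j$, and $\sigma_j=\dn$ if $y_j\in T_{j+1}$.
The definition of the order gives the following four possibilities.
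\begin{itemize}
\item If $y_j=x_j(c)$, then $X_{j+1}\supseteq U(c)$ and $Z_{j+1}\supseteq C\setminus D(c)$.
\item If $y_j=z_j(c)$, then $X_{j+1}=C$ and $Z_{j+1}\supseteq U(c)$.
\item If $y_j=z_{j+1}(c)$, then $Z_j\supseteq D(c)$ and $X_j\supseteq C\setminus U(c)$.
\item If $y_j=x_{j+1}(c)$, then $Z_j=C$ and $X_j\supseteq D(c)$.
\end{itemize}
Consequently, the following holds for $3\le j\le m-2$.
\begin{itemize}
\item[(i)] If $\sigma_{j-2}=\up$, then $X_{j-1}$ contains a $U$-set.
\item[(ii)] If $\sigma_{j-1}=\dn$, then $X_{j-1}$ contains a $D$-set or the complement of a $U$-set.
\item[(iii)] If $\sigma_{j}=\up$, then $Z_{j+1}$ contains a $U$-set or the complement of a $D$-set.
\item[(iv)] If $\sigma_{j+1}=\dn$, then $Z_{j+1}$ contains a $D$-set.
\end{itemize}
By (\ref{eq-sizes}), we have $e_j\ge 12$ when (i) and (iii) apply,
$e_j\ge 12$ when (ii) and (iv) apply, and $e_j\ge 16$ when (i) and (iv) apply.

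We claim that $e_j\ge 24$ when all four statements apply.
Let $U=I\times F$ and $D=F\times J$ be the sets given by (i) and (iv).
The $16$ elements of $U\cap D$ belong to $X_{j-1}\cap Z_{j+1}$.
The set $U\setminus D=I\times(F\setminus J)$ is contained in $X_{j-1}$.
It shares at least $2\cdot 3$ elements with each $U$-set and at least $4\cdot 1$ elements with the complement of each $D$-set.
So, by (iii), at least four elements of $U\setminus D$ belong to $X_{j-1}\cap Z_{j+1}$.
Symmetrically, (ii) implies that at least four elements of $D\setminus U$ belong to $X_{j-1}\cap Z_{j+1}$.
This proves the claim.

It remains to show that the average of the numbers $e_j$ is essentially at least four.
Define a potential $\varphi$ on words of length three as follows.
$$\begin{array}{c|cccccccc}
w & \up\up\up & \up\up\dn & \up\dn\up & \up\dn\dn & \dn\up\up & \dn\up\dn & \dn\dn\up & \dn\dn\dn\\
\hline
\varphi(w) & 4 & 4 & 0 & 16 & 8 & 20 & 12 & 16
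\end{array}$$
Let $\Delta_j=4+\varphi(\sigma_{j-1}\sigma_j\sigma_{j+1})-\varphi(\sigma_{j-2}\sigma_{j-1}\sigma_j)$.
For each of the sixteen possible words $\sigma_{j-2}\sigma_{j-1}\sigma_j\sigma_{j+1}$,
the next two tables give the lower bound on $e_j$ obtained above and the value of $\Delta_j$.
$$\begin{array}{c|cccccccc}
 & \up\up\up\up & \up\up\up\dn & \up\up\dn\up & \up\up\dn\dn & \up\dn\up\up & \up\dn\up\dn & \up\dn\dn\up & \up\dn\dn\dn\\
\hline
e_j\ge & 12 & 16 & 0 & 16 & 12 & 24 & 0 & 16\\
\Delta_j & 4 & 4 & 0 & 16 & 12 & 24 & 0 & 4
\end{array}$$
$$\begin{array}{c|cccccccc}
 & \dn\up\up\up & \dn\up\up\dn & \dn\up\dn\up & \dn\up\dn\dn & \dn\dn\up\up & \dn\dn\up\dn & \dn\dn\dn\up & \dn\dn\dn\dn\\
\hline
e_j\ge & 0 & 0 & 0 & 0 & 0 & 12 & 0 & 12\\
\Delta_j & 0 & 0 & -16 & 0 & 0 & 12 & 0 & 4
\end{array}$$
We see that $e_j\ge\Delta_j$ in all cases.
The sum of the numbers $\Delta_j$ telescopes and $0\le\varphi\le 20$, so
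$$\sum_{j=3}^{m-2}e_j\ \ge\ 4(m-4)-20.$$
It now follows from (\ref{eq-count}) that $|Q_m\setminus S|\ge 53m-232$.
Since $|Q_m|=98m$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
We may assume that $\eps<1$.
Choose $m\ge 5$ such that $232/(98m)\le\eps/2$.
By Proposition~\ref{prop-fano}, we can apply Proposition~\ref{prop-blowup} to $Q_m$
with $\gamma=45/98+\eps/2$ and with $\eps/2$ in place of $\eps$.
Let $G$ be the cocomparability graph of the resulting poset.
All maximal cliques of $G$ have at least $k$ vertices; in particular, they are non-trivial.
Hence the complement of a clique transversal of $G$ contains no maximal antichain,
and so it has at most $(45/98+\eps)|G|$ vertices.
\end{proof}

\end{document}
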